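# Subvarieties of commutative algebraic groups and the closure of the torsion points

Claude

*Autonomous unpublished manuscript*

## Abstract

Corvaja, Masser and Zannier proposed to sharpen the Manin–Mumford theorem by replacing the torsion subgroup of a complex commutative algebraic group $G$ with its closure $K$ in the analytic topology. They treated groups of dimension two, and Jones and Schmidt treated universal vector extensions of products of elliptic curves. We consider an arbitrary $G$ and an arbitrary subvariety $X$. We give an algebraic criterion for some translate of $X$ to meet $K$ in a Zariski-dense set, show that every violation of the obvious dimension count comes from a quotient defined over $\mathbb R$, and bound the intersection explicitly. Two sample statements are the following.

*Let $G$ be the universal vector extension of a simple abelian variety of dimension $g$. A subvariety of dimension at most $g$ meets $K$ in a finite set. Every subvariety of larger dimension has a translate which meets $K$ in a Zariski-dense set.*

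*Let $X$ be a curve of geometric genus $\gamma$ which generates a group with non-trivial unipotent part, and let $\mathfrak m$ be the polar divisor of the invariant differentials on $X$. Then $X\cap K$ has at most $6(2\gamma+\deg\mathfrak m)^2$ points. The exponent two cannot be lowered.*

# 1. Introduction

## 1.1 Torsion points and their closure

Let $G$ be a connected commutative algebraic group over $\mathbb C$. It is an extension of an abelian variety by a group $\mathbb G_a^a\times\mathbb G_m^m$. The closure $K$ of its torsion points is the maximal compact subgroup of $G(\mathbb C)$, and has real codimension
$$c(G)=2a+m.$$
Three earlier results describe how subvarieties meet the torsion points or $K$.

### 1.1.1 The theorem of Raynaud and Hindry

An irreducible subvariety with Zariski-dense torsion points is a translate of an algebraic subgroup. Raynaud [11] proved this for abelian varieties in 1983, and Hindry [4] for arbitrary $G$ in 1988. In an abelian variety $K$ is the whole group. If $G$ has a linear part, then $K$ is a proper subgroup, and one can hope that already $X\cap K$ is small.

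### 1.1.2 The theorem of Corvaja, Masser and Zannier

This hope was confirmed in 2013 for certain groups of dimension two [2].

**Theorem 1.1.1.** *In a non-split extension of an elliptic curve by $\mathbb G_a$, every algebraic curve meets $K$ in a finite set.*

The paper [2] closes with questions about more general statements of this kind.

### 1.1.3 The theorem of Jones and Schmidt

Jones and Schmidt [5] answered some of these questions. For the universal vector extension of a product of elliptic curves they proved a statement of Manin–Mumford type for $X\cap K$, with effective bounds in terms of the degree of $X$ and the dimension of $G$. Their bounds rest on Pfaffian definitions of the Weierstraß functions.

### 1.1.4 What remains?

To our knowledge the problem has stayed open for general abelian varieties, and all the more for general $G$. It has two parts. *When can $X\cap K$ be Zariski-dense in $X$? And how many points or pieces can it have?* We answer both for every $G$.

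## 1.2 From the dimension count to real structures

### 1.2.1 An example

The expected real dimension of $X\cap K$ is $2\dim X-c(G)$. For a curve in $\mathbb G_m^2$ it is zero. Yet the graph of a finite Blaschke product meets $K=S^1\times S^1$ in a real curve (compare [10]). The reason is that the graph is stable under the involution $(x,y)\mapsto(1/\bar x,1/\bar y)$, whose fixed group is $K$.

We shall see that such involutions are the only source of exceptions, and that they can cause one only if $m\ge2$. To find them we regard $G(\mathbb C)$ as the group of real points of the Weil restriction of $G$. There $K$ is a level set of functions with algebraic differentials. This also lets us count, without any explicit uniformization of $G$.

### 1.2.2 Origins of the tools

The use of Khovanskii's method [6] and of an effective stratification (see [3]) for this problem is due to Jones and Schmidt [5]. Lemma 4.1.1 is a real form of a theorem of Ax [1], and its proof follows his idea. Momot [7, Prop. 4.3.1] showed that a proper subgroup of the Weil restriction which projects onto $G$ produces a quotient of $G$ defined over the real subfield. We need to know this quotient explicitly, and construct it in Proposition 4.2.1. Chapter 5 carries Wilmshurst's quadratic bound for harmonic polynomials [14], and his example, over to compact Riemann surfaces.

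## 1.3 Outline of the paper

Chapter 2 contains the definitions and the statements. In Chapter 3 we prove the counting theorem, which does not depend on the other results. Chapter 4 treats Zariski density and Chapter 5 treats curves. The applications are collected in Chapter 6.

## 1.4 List of symbols

| Symbol | Meaning |
|---|---|
| $G$, $\mathfrak g$, $n$ | the group, its Lie algebra, its dimension |
| $a(G)$, $m(G)$ | dimensions of the unipotent and the toric part |
| $K=K(G)$ | the closure of the torsion points |
| $\rho$ | the projection of $G(\mathbb C)$ onto $V(G)=G(\mathbb C)/K$ |
| $X^*$ | the complex conjugate of a variety $X$ |
| $N$ | the group $G\times G^*$ |
| $\langle X\rangle$ | the algebraic group generated by $X-X$ |
| $e(H)$ | see Sect. 2.1 |
| $\delta$, $\Delta$, $\kappa$ | see Sect. 2.3 |

# 2. Wide subvarieties and the statement of the theorems

## 2.1 Real subvarieties and real structures

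Subvarieties are closed and irreducible. We say that $X$ *generates* $G$ if $\langle X\rangle=G$. The dimension of an image is that of its Zariski closure.

The group $K$ is the image of the real span of $\ker(\exp_G)$. Hence $V(G)$ is a real vector space of dimension $c(G)$, and $K$ contains every compact subgroup of $G(\mathbb C)$. In particular $K\cap B=K(B)$ for a connected algebraic subgroup $B$. The numbers $a$ and $m$ are additive in exact sequences. So a surjection $G\to Q$ with kernel $B$ gives an exact sequence
$$0\longrightarrow V(B^\circ)\longrightarrow V(G)\longrightarrow V(Q)\longrightarrow0.\tag{2.1.1}$$

We embed $G(\mathbb C)$ into $N=G\times G^*$ by $x\mapsto(x,\bar x)$. The image is the fixed set of the involution $\iota(x,\bar y)=(y,\bar x)$, and $\operatorname{Lie}N=\mathfrak g\otimes_{\mathbb R}\mathbb C$.

A *real subvariety* is a subvariety $Y\subset N$ in which $Y(\mathbb R)=Y\cap G(\mathbb C)$ is Zariski-dense. A *real subgroup* is a connected $\iota$-stable algebraic subgroup $H\subset N$. Its Lie algebra is the complexification of a real subspace $\mathfrak h\subset\mathfrak g$, and we set
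$$e(H)=\dim_{\mathbb R}d\rho(\mathfrak h).$$
This is the codimension of the maximal compact subgroup of $H(\mathbb R)$. It is therefore an algebraic invariant: the dimension of the unipotent part of $H$ plus the rank of its maximal $\mathbb R$-split torus.

**Definition.** Let $Y$ be a real subvariety and $H=\langle Y\rangle$. We call $Y$ *wide* if
$$\dim q(Y)>e(H)-e(H')$$
for every real subgroup $H'\subsetneq H$, where $q:N\to N/H'$ is the quotient map.

A *real structure* on an algebraic group $Q$ is an involution $\sigma$ of $Q(\mathbb C)$ which comes from an isomorphism of algebraic groups $Q\to Q^*$. We write $e_\pm$ for the dimensions of the $\pm1$-eigenspaces of $\sigma$ on $V(Q)$. We write $m_+$ and $m_-$ for the split and the anisotropic rank of the torus of $Q$. By (2.1.1), the space $V(Q)$ is that of the linear part of $Q$. On the unipotent part $\sigma$ is antilinear, so
$$e_\pm=a(Q)+m_\pm.\tag{2.1.2}$$

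## 2.2 Three theorems about Zariski density

We say that a variety *meets $K$ densely* if its points in $K$ are Zariski-dense in it. Translates are always taken by points of $G(\mathbb C)$.

**Theorem 2.2.1.** *A real subvariety has a translate which meets $K$ densely if and only if it is wide. A subvariety $X\subset G$ has a translate which meets $K$ densely if and only if there is a wide real subvariety $Y$ such that $Y(\mathbb R)$ is a Zariski-dense subset of $X$.*

The next theorem describes the exceptions to the dimension count.

**Theorem 2.2.2.** *Let $X$ be a subvariety of positive dimension which generates $G$ and meets $K$ densely. Suppose that $2\dim X\le c(G)$. Then there are a point $x\in X\cap K$, a surjective homomorphism $\pi:G\to Q$ and a real structure $\sigma$ on $Q$ such that the closure of $\pi(X-x)$ is $\sigma$-stable and*
$$m_--m_+\ \ge\ c(G)-2\dim X+2.$$
*In particular $m(G)\ge2$.*

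Equality holds in the example of Sect. 1.2.1. For small toric rank, and so for all vector extensions of abelian varieties, real structures drop out of the criterion.

**Theorem 2.2.3.** *Let $m(G)\le1$, and let $X$ be a subvariety of positive dimension which generates $G$. Some translate of $X$ meets $K$ densely if and only if*
$$2\dim\pi(X)>c(Q)$$
*for every surjective homomorphism $\pi:G\to Q$ with $Q\ne0$.*

## 2.3 The counting theorem

Let $\overline G$ be a smooth projective compactification of $G$ to which the action by translations extends. Such compactifications exist [13]. Fix a very ample line bundle $\mathcal L$ on $\overline G$ and put
$$\delta=\mathcal L^n,\qquad\kappa=\kappa(n)=3^{2n^2}(32n)^{2n}.$$
For a subvariety $X\subset G$, let $\Delta\ge1$ be an integer such that the closure $\overline X$ and the boundary $\overline G\setminus G$ are each the common zero set of some sections of $\mathcal L^\Delta$.

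**Theorem 2.3.1.**

1. *The set $X\cap K$ has at most $\kappa\,\delta^2\Delta^{2n}$ connected components.*
2. *It is the union of at most $\kappa'(\delta\Delta^n)^{n4^{n+1}+2}$ connected real-analytic submanifolds of $K$, where $\kappa'=(2n+1)4^n\kappa\,(8n4^n)^{2n4^n}$.*

The Zariski closure of each submanifold in Statement 2 meets $K$ densely, so Sect. 2.2 applies to it. Together the two sections give an effective theorem of Manin–Mumford type. We do not claim that the exponents in Theorem 2.3.1 are optimal.

## 2.4 Two theorems about curves

Let $X\subset G$ be a curve, and let $C$ be its smooth projective model, of genus $\gamma$. Let $\mathfrak m$ be the smallest effective divisor on $C$ such that all invariant 1-forms of $G$ pull back to sections of $\Omega_C(\mathfrak m)$.

**Theorem 2.4.1.** *Suppose that the curve $X$ generates $G$ and that $c(G)\ge2$. Then exactly one of the following holds.*

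1. *The set $X\cap K$ has at most $6(2\gamma+\deg\mathfrak m)^2$ points.*
2. *There are a point $x\in X\cap K$, a surjective homomorphism $\pi:G\to Q$ with complete kernel, and a real structure $\sigma$ on $Q$ whose fixed group $Q^\sigma$ is compact and contains infinitely many points of $\pi(X-x)$.*

*The second case does not occur if $a(G)>0$.*

**Theorem 2.4.2.** *For every $\gamma\ge1$ there are an extension $G$ of an abelian variety by $\mathbb G_a$ and a curve $X$ of geometric genus $\gamma$ generating $G$, such that $\deg\mathfrak m\le3\gamma+1$ and $X\cap K$ has at least $\gamma^2$ points.*

# 3. Counting on the maximal compact subgroup

## 3.1 An algebra of real functions

Let $x_0,\dots,x_r$ be a basis of $H^0(\mathcal L)$ and write $\|x\|^2=\sum|x_i|^2$. We denote by $R_D$ the space of real-valued functions on $\overline G(\mathbb C)$ of the form
$$\sum_j s_j\bar t_j\big/\|x\|^{2D},\qquad s_j,t_j\in H^0(\mathcal L^D).$$
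Then $R_D\subset R_{D+1}$ and $R_DR_{D'}\subset R_{D+D'}$. The functions in $R_1$ embed $\overline G(\mathbb C)$ into a Euclidean space.

An invariant holomorphic vector field $\xi$ extends to $\overline G$, and
$$\xi\left(\frac{s\bar t}{\|x\|^{2D}}\right)=\frac{\sum_i(x_i\,\xi s-Ds\,\xi x_i)\,\overline{x_it}}{\|x\|^{2D+2}}.\tag{3.1.1}$$
The expression in brackets is a global section of $\mathcal L^{D+1}$. So every invariant real vector field maps $R_D$ into $R_{D+1}$.

Put $P=\overline G\times\overline G{}^*$, $\mathcal M=\mathcal L\boxtimes\mathcal L^*$ and $\nu=\sum x_i\boxtimes\bar x_i$, where $\mathcal L^*$ is the conjugate bundle. The elements of $R_D\otimes\mathbb C$ are the restrictions of the rational functions $F/\nu^D$ with $F\in H^0(P,\mathcal M^D)$. Moreover,
$$\mathcal M^{2n}=\tbinom{2n}{n}\delta^2\le4^n\delta^2.$$

We use Bézout's inequality in the following form. On a smooth projective variety of dimension $w$, sections of $w$ base point free line bundles have at most as many isolated common zeros as the intersection number of the bundles. Indeed, isolated zeros survive a small general perturbation of the sections.

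## 3.2 Two auxiliary lemmas

The first lemma is Khovanskii's induction, carried out on the group. A zero of a system of equations is *non-degenerate* if the Jacobian matrix is invertible there.

**Lemma 3.2.1.** *Let $D\ge\Delta$. A system of $\dim K$ functions in $R_D$ has at most $3^{2n^2}(16nD)^{2n}\delta^2$ non-degenerate zeros on $K$.*

*Proof.* Write $\rho=(\rho_1,\dots,\rho_c)$ and $K_j=\{\rho_1=\dots=\rho_j=0\}$. Thus $K_0=G(\mathbb C)$ and $K_c=K$. We prove by induction on $j$:

> $(*)$ Let $s=2n-j$, let $f_i\in R_{D_i}$ with $D_i\ge1$ for $i=1,\dots,s$, and let $E\ge\max\big(\Delta,\sum(D_i+1)\big)$ be an integer. Then $f=(f_1,\dots,f_s)$ has at most
> $$2^j\,3^{j(j-1)/2}\,E^j\,4^n\delta^2\prod D_i$$
> non-degenerate zeros on $K_j$.

For $j=0$ this is Bézout's inequality on $P$.

Let $j\ge1$ and mark finitely many non-degenerate zeros. They persist if we subtract a small constant vector from $f$. By Sard's theorem we may thus assume that $0$ is a regular value of $f$ on $K_{j-1}$. Then $\Gamma=K_{j-1}\cap\{f=0\}$ is a smooth curve which is closed in $G(\mathbb C)$.

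Choose a basis $\xi_0,\dots,\xi_s$ of $\operatorname{Lie}K_{j-1}$ such that $\xi_1,\dots,\xi_s$ span $\operatorname{Lie}K_j$ and $\xi_0\rho_j=1$. The signed maximal minors of the matrix $(\xi_lf_i)$ are the components of a nowhere vanishing vector field along $\Gamma$. The derivative of $\rho_j$ along this field is
$$J=\det(\xi_lf_i)_{1\le l,i\le s}\in R_E.$$
At the marked points $\rho_j=0$ and $J\ne0$. Hence $J$ takes both signs on each arc of $\Gamma$ between consecutive marked points. For a small regular value $\varepsilon$ of $J|_\Gamma$, each such arc contains a non-degenerate zero of $(f,J-\varepsilon)$ on $K_{j-1}$.

The number of marked points equals the number of these arcs plus the number of non-compact components of $\Gamma$ which carry a marked point. By the choice of $\Delta$ there is a function $b\ge0$ in $R_\Delta\subset R_E$ whose zero set is $\overline G\setminus G$. On each of those components $b$ takes all sufficiently small positive values. For a small regular value $\varepsilon>0$ of $b|_\Gamma$, each of them therefore contains a non-degenerate zero of $(f,b-\varepsilon)$.

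We apply the induction hypothesis to the two new systems, with $D_{s+1}=E$ and with $3E$ in place of $E$. Adding the two bounds gives $(*)$. The lemma follows from the case $j=c\le2n$ and $E=4nD$. ∎

**Lemma 3.2.2.** *Let $D\ge\Delta$ and let $f,h\in R_D$ be non-negative. Then $Z=K\cap\{f=0,\ h>0\}$ has at most $\kappa\delta^2D^{2n}$ connected components.*

*Proof.* Take points $p_1,\dots,p_M$ in distinct components, and choose $0<\varepsilon<\min h(p_i)$. Real-analytic sets are locally connected, so the components are open and closed in $Z$. Hence the compact set $Z\cap\{h\ge\varepsilon\}$ is covered by disjoint open subsets $U_0,U_1,\dots,U_M$ of $K$, with $p_i\in U_i$ for $i\ge1$.

As $\lambda\to\infty$, the compact sets $K\cap\{h-\lambda f\ge\varepsilon\}$ decrease to $Z\cap\{h\ge\varepsilon\}$. For large $\lambda$ they lie in $\bigcup U_i$. The function $\varphi=h-\lambda f$ is then smaller than $\varepsilon$ on $\partial U_i$ and larger than $\varepsilon$ at $p_i$.

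After adding a small general element of $R_1$, this remains true and $\varphi|_K$ is a Morse function. It has a critical point in each of $U_1,\dots,U_M$. These points are non-degenerate zeros of the derivatives of $\varphi$ along a basis of $\operatorname{Lie}K$. The derivatives lie in $R_{2D}$, and Lemma 3.2.1 gives the bound. ∎

## 3.3 Proof of Theorem 2.3.1

For Statement 1, apply Lemma 3.2.2 to $h=1$ and $f=\sum|s_i|^2/\|x\|^{2\Delta}$, where the sections $s_i$ cut out $\overline X$. Statement 2 rests on the following claim.

**Claim 3.3.1.** *Let $W\subset P$ be a subvariety of dimension $w\ge1$ and of degree $\mu$ with respect to $\mathcal M$. There is a closed subset $W'\subset W$, empty or of pure dimension $w-1$ and degree at most $8n\mu^2$, such that $(W\setminus W')\cap K$ is a real-analytic manifold with at most $\kappa\delta^2(16n\mu\Delta)^{2n}$ components.*

*Proof.* We may assume that $W$ meets $K$. The variety $W$ is the common zero set of sections $F_i$ of $\mathcal M^\mu$ whose differentials span its conormal space at a general point. They are obtained from the cones over general linear projections of $W$ (see [9, Theorem 1] and its proof).

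Suppose that $\iota W\ne W$. Let $W'$ be cut out on $W$ by a section of $\mathcal M^\mu$ which vanishes on $\iota W$ but not on $W$. Then $W'$ contains $W\cap K$, and there is nothing more to prove.

Suppose that $\iota W=W$, and put $f_i=F_i/\nu^\mu$. Let $\xi_1,\dots,\xi_{2n}$ be a real basis of $\mathfrak g$ which extends a basis of $\operatorname{Lie}K$. The matrix $(\xi_lf_i)$ has generic rank $2n-w$ on $W$. Let $r_0$ be the generic rank on $W$ of the submatrix with $\xi_l\in\operatorname{Lie}K$.

Choose a minor of size $2n-w$ of the matrix and a minor of size $r_0$ of the submatrix, both non-zero on $W$. By (3.1.1) their product has the form $u=F/\nu^{8n\mu}$ with $F\in H^0(\mathcal M^{8n\mu})$. Put $W'=W\cap\{F=0\}$.

At a point of $W\cap G(\mathbb C)$ with $u\ne0$, the variety $W$ is smooth, and its real tangent space meets $\operatorname{Lie}K$ in dimension $\dim K-r_0$. These points therefore form a real-analytic manifold on which $\rho$ has constant rank. So $(W\setminus W')\cap K$ is a manifold. Lemma 3.2.2, applied to $\sum|f_i|^2$ and $|u|^2$, bounds the number of its components. ∎

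Let $k=\dim X$. Bézout's inequality gives $\deg\overline X\le\delta\Delta^{n-k}$. We start with $W_{2k}=\overline X\times\overline X{}^*$, which has degree $\mu_{2k}\le4^n(\delta\Delta^n)^2$. Applying the claim to each irreducible component of $W_w$, we obtain a closed set $W_{w-1}$ of degree $\mu_{w-1}\le8n\mu_w^2$. With $\theta=8n4^n(\delta\Delta^n)^2$ it follows that
$$8n\mu_w\le\theta^{4^n}\qquad(0\le w\le2k).$$
The components of the manifolds from the claim, together with the points of $W_0\cap K$, have union $X\cap K$. Their number is at most
$$(2n+1)\,\kappa\delta^2(2\Delta)^{2n}\,\theta^{2n4^n}.$$
This is Statement 2. ∎

# 4. Real quotients and the proof of the density theorems

## 4.1 Two auxiliary lemmas

Let $S\subset G(\mathbb C)$ be a connected real-analytic submanifold. Its Zariski closures in $G$ and in $N$ are irreducible, and every non-empty open subset of $S$ has the same closures.

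**Lemma 4.1.1.** *Let $S$ be a connected real-analytic submanifold of a coset of $K$. Let $Y$ be its Zariski closure in $N$ and $H=\langle Y\rangle$. Let $H'\subset H$ be a real subgroup with quotient map $q:N\to N/H'$, and let $r$ be the generic rank of $q|_S$. Then*
$$\dim q(Y)\ge r+e(H)-e(H').$$
*In particular $Y$ is wide, and $\dim S\le\dim Y-e(H)$.*

*Proof.* We view all tangent spaces as subspaces of $\mathfrak g\otimes_{\mathbb R}\mathbb C$ and extend $d\rho$ complex-linearly. Let $Y^\circ$ be the Zariski-open set of smooth points $y\in Y$ at which $E(y)=d\rho(T_yY)$ has maximal dimension. Then $y\mapsto E(y)$ is a morphism from $Y^\circ$ to a Grassmannian.

On the manifold of real points of $Y^\circ$ the map $\rho$ has constant rank. A small neighbourhood of a point $s\in S\cap Y^\circ$ is therefore mapped onto a submanifold of $V(G)$, and $E(y)$ is the complexified tangent space of this submanifold at $\rho(y)$. Since $\rho$ is constant on $S$, the space $E(y)$ is constant for $y\in S$ near $s$. By Zariski density it is constant on $Y^\circ$.

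For large $l$ the map $(y_1,\dots,y_{2l})\mapsto\sum(-1)^iy_i$ sends $Y^{2l}$ onto $H$, and it is a submersion at a general point. So the spaces $T_yY$ with $y\in Y^\circ$ span $\mathfrak h_{\mathbb C}$. We conclude that
$$d\rho(T_yY)=d\rho(\mathfrak h_{\mathbb C})\qquad\text{for all }y\in Y^\circ.$$

Now take $s\in S\cap Y^\circ$ at which $q|_S$ has rank $r$. The space $dq(T_sY)$ has dimension at most $\dim q(Y)$. The map induced by $d\rho$ sends it onto $d\rho(\mathfrak h_{\mathbb C})/d\rho(\mathfrak h'_{\mathbb C})$ and kills its $r$-dimensional subspace $dq(T_sS\otimes\mathbb C)$. This proves the inequality.

If $H'\ne H$, then $q$ is not constant on $S$, so $r\ge1$. Hence $Y$ is wide. The last assertion is the case $H'=0$. ∎

**Lemma 4.1.2.** *Let $Y$ be a real subvariety and $H=\langle Y\rangle$, and let countably many proper closed subsets of $Y$ be given. There are a point $y\in Y(\mathbb R)$ outside all of them and a connected real-analytic manifold $S$ with*
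$$y\in S\subset Y(\mathbb R)\cap(y+K),\qquad\dim S\ge\dim Y-e(H).$$

*Proof.* The smooth real points of $Y$ form a non-empty manifold of dimension $\dim Y$, in which the given subsets are nowhere dense. On a non-empty open part of it, $\rho$ has constant rank, and this rank is at most $e(H)$. Choose $y$ there by Baire's theorem, and let $S$ be a connected piece of the fibre of $\rho$ through $y$. ∎

In this situation $S-y$ generates a dense subgroup of a compact subtorus of $K$. The algebraic groups generated by $S-y$ in $G$ and in $N$ are the Zariski closures of this subtorus. As $K$ has only countably many subtori, these groups belong to countable families which do not depend on $y$.

## 4.2 From a subgroup of $N$ to a real quotient

**Proposition 4.2.1.** *Let $S\subset K$ be a connected real-analytic submanifold through $0$ whose Zariski closure $X\subset G$ generates $G$. There are a surjective homomorphism $\pi:G\to Q$ and a real structure $\sigma$ on $Q$ with $\pi(S)\subset Q^\sigma$, such that the closure $X_Q$ of $\pi(X)$ satisfies*
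$$\dim S\le2\dim X-c(G)+e_--\dim X_Q.\tag{4.2.1}$$
*The variety $X_Q$ is $\sigma$-stable. If $Q\ne0$, then $\dim X_Q>e_+$.*

*Proof.* Let $Y$ and $H$ be as in Lemma 4.1.1. Since $X$ generates $G$, the group $H$ projects onto both factors of $N$. Put
$$B=\{x\in G:(x,0)\in H\},\qquad Q=G/B.$$
Then $H$ contains $B\times B^*$. By Goursat's lemma its image in $Q\times Q^*$ is the graph of an isomorphism $\phi$. Define $\sigma(t)=\overline{\phi(t)}$. As $H$ is $\iota$-stable, $\sigma$ is an involution, and $H(\mathbb R)=\pi^{-1}(Q^\sigma)$. So $\pi(S)\subset Q^\sigma$, and its Zariski closure $X_Q$ is $\sigma$-stable.

By (2.1.1), the space $d\rho(\mathfrak h)$ is the preimage of the $+1$-eigenspace of $V(Q)$. Hence
$$e(H)=c(B^\circ)+e_+=c(G)-e_-.$$
The fibre of the dominant map $Y\to X_Q$ over $t$ is contained in $X_t\times(X_{\sigma t})^*$, where $X_t=X\cap\pi^{-1}(t)$. For general $t$ both factors have dimension $\dim X-\dim X_Q$. Therefore
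$$\dim Y\le2\dim X-\dim X_Q.$$
Now (4.2.1) follows from the inequality $\dim S\le\dim Y-e(H)$.

Finally let $Q\ne0$. Then $H'=(B\times B^*)^\circ$ is a proper real subgroup of $H$, and $e(H)-e(H')=e_+$. The group $N/H'$ maps by an isogeny onto $Q\times Q^*$, where the image of $Y$ lies in the graph of $\phi$. So $\dim q(Y)=\dim X_Q$. Since $Y$ is wide, $\dim X_Q>e_+$. ∎

By (2.1.2), the term $e_--\dim X_Q$ is at most $m_--m_+-1$ if $Q\ne0$. It is zero if $Q=0$. In particular,
$$m(G)\le1\quad\Longrightarrow\quad\dim S\le2\dim X-c(G).\tag{4.2.2}$$

## 4.3 Proof of Theorem 2.2.1

Wideness is invariant under translation. Suppose that a real subvariety $Y$ meets $K$ densely. The induction of Sect. 3.3, started with the closure of $Y$ in $P$, writes $Y\cap K$ as a finite union of connected real-analytic manifolds. One of them is Zariski-dense in $Y$. By Lemma 4.1.1, $Y$ is wide.

Conversely let $Y$ be wide and $H=\langle Y\rangle$. For each group $H'$ which is the Zariski closure in $N$ of a subtorus of $K$, consider the points at which the fibre of $Y\to N/H'$ has more than the generic dimension. They form a proper closed subset of $Y$. Choose $y$ and $S$ by Lemma 4.1.2, with $y$ outside these countably many subsets.

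Let $Y'$ be the Zariski closure of $S$ in $N$, and put $H'=\langle Y'\rangle$. The variety $Y'$ lies in the fibre of $q:Y\to N/H'$ through $y$. So Lemma 4.1.1 gives
$$\dim Y-e(H)\le\dim S\le\dim Y'-e(H')\le\dim Y-\dim q(Y)-e(H').$$
As $Y$ is wide, this forces $H'=H$. The first two inequalities then force $Y'=Y$. Thus $Y-y$ meets $K$ densely.

We turn to the second assertion. If $X$ meets $K$ densely, then one of the manifolds of Theorem 2.3.1 is Zariski-dense in $X$. Its closure $Y\subset X\times X^*$ is wide, and $Y(\mathbb R)$ is a Zariski-dense subset of $X$. Conversely, let such a $Y$ be given. Then $(Y-y)\cap K$ is Zariski-dense in $Y-y$ for some $y$. Projecting to the first factor, we see that this set is also Zariski-dense in $X-y$. ∎

## 4.4 Proof of Theorem 2.2.2

By Theorem 2.3.1 there is a connected real-analytic manifold $S\subset X\cap K$ which is Zariski-dense in $X$. It has positive dimension. Choose $x\in S$ and apply Proposition 4.2.1 to $S-x$. Since $2\dim X\le c(G)$, inequality (4.2.1) excludes $Q=0$. Therefore
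$$1\le\dim S\le2\dim X-c(G)+m_--m_+-1.\qquad∎$$

## 4.5 Proof of Theorem 2.2.3

Suppose that $X$ meets $K$ densely, and let $\pi:G\to Q\ne0$ be surjective. The closure of $\pi(X)$ generates $Q$ and meets $K(Q)$ densely, and $m(Q)\le1$. Theorem 2.2.2 shows that $2\dim\pi(X)>c(Q)$.

Conversely, suppose that all these inequalities hold. We apply Lemma 4.1.2 to $Y=X\times X^*$, for which $H=N$ and $e(H)=c(G)$. We choose the point $x\in X$ so that the fibre of $X\to G/B$ has the generic dimension at $x$ whenever $B$ is the Zariski closure in $G$ of a subtorus of $K$.

Let $Z\subset X$ be the Zariski closure of the resulting manifold $S$. Put $B=\langle Z\rangle$, and let $\pi:G\to G/B$ be the quotient map. We apply (4.2.2) to $S-x$ in $B$ and obtain
$$2\dim X-c(G)\le\dim S\le2\dim Z-c(B)\le2\dim X-2\dim\pi(X)-c(B).$$
Hence $2\dim\pi(X)\le c(G/B)$, which forces $B=G$. The first two inequalities then give $Z=X$. So $X-x$ meets $K$ densely. ∎

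# 5. Proof of the two theorems about curves

## 5.1 Common zeros of two harmonic functions

**Proposition 5.1.1.** *Let $C$ be a compact Riemann surface of genus $\gamma$, let $\mathfrak m$ be an effective divisor, and let $\eta_1\ne0$ and $\eta_2$ be meromorphic 1-forms with poles bounded by $\mathfrak m$. Let $h_1,h_2$ be real functions on $C^\circ=C\setminus\operatorname{supp}\mathfrak m$ with $dh_j=\operatorname{Re}\eta_j$. Then $h_1$ and $h_2$ have at most $6(2\gamma+\deg\mathfrak m)^2$ isolated common zeros.*

*Proof.* Put $d=2\gamma-2+\deg\mathfrak m$. Let $s_1,s_2$ be the sections of $\Omega_C(\mathfrak m)$ given by $\eta_1,\eta_2$. The function $f=\eta_2/\eta_1$ has degree at most $d$.

If $f$ is a real constant, then $h_2-fh_1$ is constant. There are then no isolated common zeros, because a harmonic function has no isolated zeros. If $f$ is a non-real constant, then $\eta_1=du$ for a meromorphic function $u$. The common zeros lie in a fibre of $u$, which has at most $\deg\mathfrak m$ points. From now on $f$ is not constant.

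The total ramification of $f$ is $2\gamma-2+2\deg f\le3d$. Let $\Sigma$ consist of $\operatorname{supp}\mathfrak m$, the zeros of $s_1$ and the ramification points of $f$. It contains the poles of $f$, and
$$|\Sigma|\le(d+2)+d+3d=5d+2.$$
We consider the smooth real-analytic curves
$$\Gamma=\{\operatorname{Im}f=0\}\setminus\Sigma,\qquad Z=\{h_1=0\}\setminus\Sigma.$$

**Claim 5.1.2.** *The function $h_1$ has at most $6d^2+8d+2$ isolated zeros on $\Gamma$.*

*Proof.* On each component of $\Gamma$ the function $f$ is a real coordinate. So the components are the edges of the graph $f^{-1}(\mathbb R\cup\infty)$ with vertices in $\Sigma$. The valence of a vertex is twice its ramification index. Hence there are at most $|\Sigma|+3d\le8d+2$ edges.

Put $k=\eta_1/df$. This function is the quotient of two sections of $\Omega_C(\mathfrak m)^3$: the numerator is $s_1^3$, and the denominator is the Wronskian of $s_1,s_2$ times the canonical section of $\mathcal O(\mathfrak m)$. So $\deg k\le3d$. Along $\Gamma$ we have
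$$dh_1=\operatorname{Re}k\;df.$$

If $k$ is constant, then $\operatorname{Re}k$ has no isolated zeros on $\Gamma$. Otherwise consider the curves
$$\{f(x)=\overline{f(y)}\},\qquad\{k(x)=-\overline{k(y)}\}$$
in $C\times C^*$. They move in base point free linear systems, and their intersection number is $2\deg f\deg k\le6d^2$.

Let $x$ be an isolated zero of $\operatorname{Re}k$ on $\Gamma$. Near $(x,\bar x)$ the first curve is smooth with coordinate $f$. The equation of the second curve restricts to a holomorphic function of $f$ which equals $2\operatorname{Re}k$ for real $f$, and so does not vanish identically. Thus $(x,\bar x)$ is an isolated intersection point, and there are at most $6d^2$ such $x$.

Rolle's theorem, applied on each edge on which $h_1$ is not constant, now gives the claim. ∎

**Claim 5.1.3.** *The curve $Z$ has at most $7d+4$ non-compact components.*

*Proof.* Let $x\in\Sigma$ and $v=\operatorname{ord}_x\eta_1$. We show that at most $2|v+1|$ ends of $Z$ tend to $x$.

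For $v\ge0$ this follows from the local form of a harmonic function. For $v=-1$ the residue is real and non-zero, so $|h_1|\to\infty$ at $x$. For $v\le-2$, the functions $r^{-v-1}h_1(re^{i\vartheta})$ converge as $r\to0$, together with their $\vartheta$-derivatives, to a non-zero multiple of $\cos((v+1)\vartheta+\vartheta_0)$. So every small circle around $x$ carries exactly $2|v+1|$ zeros, all simple.

Each non-compact component has two ends. Counted with multiplicity, $\eta_1$ has at most $d$ zeros and at most $d+2$ poles. The number of non-compact components is therefore at most $|\Sigma|+d+(d+2)\le7d+4$. ∎

Along $Z$ we may write $\eta_1=i\,dt$ with a real local parameter $t$. Then $dh_2=-\operatorname{Im}f\,dt$. A component of $Z$ on which $h_2$ is constant contains no isolated common zero. On any other component, the critical points of $h_2$ are isolated points of $Z\cap\Gamma$, and these are counted by Claim 5.1.2.

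We apply Rolle's theorem once more and add the points of $\Sigma$. The number of isolated common zeros is at most
$$(6d^2+8d+2)+(7d+4)+(5d+2)\le6(d+2)^2.\qquad∎$$

## 5.2 Proof of Theorem 2.4.1

Suppose that $X\cap K$ is infinite. By Theorem 2.3.1 it contains a connected real-analytic manifold $S$ of positive dimension. Choose $x\in S$ and apply Proposition 4.2.1 to $S-x$. This gives
$$1\le2-c(G)+e_--\dim X_Q.$$
Since $c(G)\ge2$, we have $Q\ne0$, and so $\dim X_Q=1$. It follows that
$$c(G)\le e_-\le c(Q)\le c(G).$$
Therefore $c((\ker\pi)^\circ)=0$ and $e_+=0$. The first equality says that $\ker\pi$ is complete. The second implies that $Q^\sigma\subset K(Q)$. So we are in the second case.

Conversely, in the second case $\pi^{-1}(Q^\sigma)$ is a compact subgroup, so $X\cap K$ is infinite. Compactness of $Q^\sigma$ also gives $a(Q)=0$, and hence $a(G)=0$.

Suppose now that $X\cap K$ is finite. The normalization of $X$ is a map $\varphi:C^\circ\to X$, because the map to $G$ extends over every point of $C$ at which all invariant forms are regular. Choose a non-zero linear form $\ell_1$ on $V(G)$ and put $h_1=\ell_1\rho\varphi$. Then $dh_1$ is the real part of the pull-back of a non-zero invariant 1-form. This pull-back is non-zero because $X$ generates $G$.

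Finitely many branches of $\{h_1=0\}$ pass through the finite set $\varphi^{-1}(K)$, and $\rho\varphi$ vanishes identically on none of them. For a general linear form $\ell_2$, the same holds for $h_2=\ell_2\rho\varphi$. Every point of $\varphi^{-1}(K)$ is then an isolated common zero of $h_1$ and $h_2$. Proposition 5.1.1 gives the bound. ∎

## 5.3 Proof of Theorem 2.4.2

Let $C$ be any curve of genus $\gamma$. Let $p$ be a point which is not a Weierstraß point, with local coordinate $z$, and let $p'\ne p$. We denote by $\mathcal U$ the finite-dimensional real vector space of functions $u:C\setminus\{p'\}\to\mathbb C$ such that
$$du=\eta+\bar\omega,\qquad\eta\in H^0\big(\Omega_C((3\gamma+1)p')\big),\quad\omega\in H^0(\Omega_C).$$

**Claim 5.3.1.** *Every complex-valued harmonic polynomial of degree at most $\gamma$ is the Taylor polynomial of order $\gamma$ at $p$ of some $u\in\mathcal U$.*

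*Proof.* Since $H^0(\Omega_C(-\gamma p))=0$, we can choose $\omega$ so as to produce the antiholomorphic terms.

The space $H^0(\Omega_C(2\gamma p'))$ has dimension $3\gamma-1$, and its exact forms make up a subspace of dimension $\gamma-1$. So it maps onto $H^1(C,\mathbb C)$, and it contains a form $\eta$ for which $\eta+\bar\omega$ is exact.

Finally $H^1(\mathcal O(3\gamma p'-(\gamma+1)p))=0$. So we can correct the holomorphic terms, including the constant, by adding a function in $H^0(\mathcal O(3\gamma p'))$. ∎

Following Wilmshurst, put
$$u_0(w)=\operatorname{Re}(w^\gamma)+i\operatorname{Re}\big(e^{i\pi/4}(w-1)^\gamma\big).$$
The real part vanishes on $\gamma$ lines through $0$, and the imaginary part on $\gamma$ lines through $1$. No two of these lines are parallel, and none passes through both points. So $u_0$ has $\gamma^2$ non-degenerate zeros.

Fix a real-linear section of the Taylor map of Claim 5.3.1. Let $u_\varepsilon\in\mathcal U$ be its value at the polynomial $\varepsilon^\gamma u_0(z/\varepsilon)$. These functions stay bounded in $\mathcal U$ as $\varepsilon\to0$. Hence
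$$\varepsilon^{-\gamma}u_\varepsilon(\varepsilon w)=u_0(w)+O(\varepsilon)$$
in $C^1$ on compact sets. For small $\varepsilon$ the function $u=u_\varepsilon$ is not constant and has at least $\gamma^2$ zeros. Write $du=\eta+\bar\omega$. By the maximum principle, $\eta$ has a pole.

The generalized Jacobian of $C$ with modulus $(3\gamma+1)p'$ is a vector extension of the Jacobian. Its invariant forms are the sections of $\Omega_C((3\gamma+1)p')$, and its periods come from $H_1(C\setminus\{p'\},\mathbb Z)$ [12, Ch. V]. Let $G$ be its quotient by the hyperplane of the vector part on which $\eta$ vanishes. This is an extension of the Jacobian by $\mathbb G_a$. The Abel–Jacobi map, based at a zero of $u$, embeds $C\setminus\{p'\}$ as a curve $X$ which generates $G$, and $\deg\mathfrak m\le3\gamma+1$.

The real-linear map $\eta+\bar\omega:\mathfrak g\to\mathbb C$ is surjective and kills the periods. Since $c(G)=2$, it identifies $V(G)$ with $\mathbb C$, and $\rho|_X$ with $u$. So $X\cap K$ is the zero set of $u$. ∎

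# 6. Applications

## 6.1 Universal vector extensions

Let $A$ be an abelian variety of dimension $g$, and let $G=A^\natural$ be its universal vector extension [8]. Then
$$G(\mathbb C)=H_1(A,\mathbb C)/H_1(A,\mathbb Z),\qquad K=H_1(A,\mathbb R)/H_1(A,\mathbb Z).$$
In particular $K$ maps bijectively onto $A$, we have $c(G)=2g$, and $G$ has no non-zero homomorphism to $\mathbb G_a$. The first corollary extends the theorem of Jones and Schmidt to all abelian varieties.

**Corollary 6.1.1.** *Let $X\subset A^\natural$ be a subvariety. Then $X\cap K$ is contained in a finite union of subvarieties $Z_j\subset X$, whose number is bounded as in Statement 2 of Theorem 2.3.1. Each $Z_j$ is a point or lies in a coset of $A_j^\natural$, for an abelian subvariety $A_j\subset A$ with $0<\dim A_j<\dim Z_j$.*

*Proof.* Let $Z$ be the Zariski closure of one of the manifolds of Theorem 2.3.1, and suppose that $\dim Z>0$. Put $B=\langle Z\rangle$, and let $A'$ be the image of $B$ in $A$.

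The group $B\cap K$ is Zariski-dense in $B$ and lies in $K(A'^\natural)$. So $B\subset A'^\natural$. The quotient $A'^\natural/B$ is a vector group, hence zero. Theorem 2.2.2, applied in $B$ to a translate of $Z$, gives $2\dim Z>c(B)=2\dim A'$. ∎

To make the constants explicit, suppose that $\Theta$ is a principal polarization of $A$. We compactify $A^\natural$ as a projective bundle $\mathbb P(\mathcal E)$ over $A$, where $\mathcal E$ is an extension of trivial bundles and has rank $g+1$. We take $\mathcal L=\mathcal O(1)\otimes\mathcal O_A(3\Theta)$.

The sections of $\mathcal O_A(3\Theta)$ restrict onto every subscheme of length two, and this bundle has no higher cohomology. The same then holds for $\mathcal E(3\Theta)$, so $\mathcal L$ is very ample. The boundary is cut out by sections of $\mathcal L$, and $\delta=3^g(2g)!/g!$.

**Corollary 6.1.2.** *Let $X\subset A^\natural$ be a subvariety, and suppose that every non-zero abelian subvariety of $A$ has dimension at least $\dim X$. Then $X\cap K$ is finite. If $A$ is principally polarized and $\overline X$ is cut out by sections of $\mathcal L^\Delta$, then*
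$$\#(X\cap K)\le\kappa(2g)\left(\frac{3^g(2g)!}{g!}\right)^2\Delta^{4g}.$$

*Proof.* All $Z_j$ in Corollary 6.1.1 are points. The bound is Statement 1 of Theorem 2.3.1. ∎

The hypothesis holds for every curve. If $A$ is simple, it holds whenever $\dim X\le g$, and this threshold is exact.

**Corollary 6.1.3.** *If $A$ is simple, then every subvariety $X\subset A^\natural$ of dimension greater than $g$ has a translate which meets $K$ densely.*

*Proof.* The proper connected algebraic subgroups of $A^\natural$ are the subgroups $B$ of its vector part. So $X$ generates $A^\natural$. If $\pi:A^\natural\to Q\ne0$ is surjective and its kernel has identity component $B$, then
$$2\dim\pi(X)\ge2(\dim X-\dim B)>2(g-\dim B)=c(Q).$$
Now apply Theorem 2.2.3. ∎

## 6.2 Torsion points on curves

Since $K$ contains all torsion points, Theorem 2.4.1 gives a Manin–Mumford bound which depends neither on a field of definition nor on $\dim G$.

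**Corollary 6.2.1.** *A curve which generates a commutative algebraic group with non-trivial unipotent part contains at most $6(2\gamma+\deg\mathfrak m)^2$ torsion points.* ∎

For a curve with one cusp this can be stated without algebraic groups.

**Corollary 6.2.2.** *Let $C$ be a smooth projective curve of genus $\gamma\ge1$, and let $p,p_0$ be distinct points of $C$. There are at most $24(\gamma+1)^2$ points $x\ne p,p_0$ for which there is a function $\varphi$ with $d\varphi(p)=0$ whose divisor is a positive multiple of $(x)-(p_0)$.*

*Proof.* The generalized Jacobian with modulus $2p$ is an extension of the Jacobian by $\mathbb G_a$. The map $x\mapsto(x)-(p_0)$ embeds $C\setminus\{p\}$ into it as a generating curve, with $\mathfrak m=2p$. The points in question are mapped to torsion points [12, Ch. V]. Now apply Corollary 6.2.1. ∎
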